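\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\uS}{\underline{\mathscr{S}}}
\newcommand{\tS}{\widetilde{\mathscr{S}}}
\newcommand{\utS}{\underline{\widetilde{\mathscr{S}}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\add}{\operatorname{add}}

\begin{document}

\title[Small quotients of Soergel bimodules]
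{Small quotients of Soergel bimodules:\\ a direct reduction to rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko and Mazorchuk proved that the simple transitive $2$-representations of a
finitary small quotient of Soergel bimodules are in bijection with those of a
dihedral small quotient, and identified the underlying categories of the
gradable ones with zig-zag categories. We give short direct proofs of both
theorems. The bijection is a restriction whose inverse we write down
explicitly. The proofs need neither coalgebra $1$-morphisms, nor the
classification in dihedral type, nor gradability.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

All categories below are linear over $\mathbb{C}$. Consider a Coxeter system
$(W,S)$ whose diagram $\Gamma$ is a finite tree with one distinguished edge
$\{s,t\}$. This edge has a finite label and all other edges have label $3$.
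Let $\uS$ be the small quotient of the $2$-category of Soergel bimodules for
$W$, and let $\utS$ be its analogue for the dihedral group $\langle s,t\rangle$.

Small quotients were introduced, for finite $W$, in \cite{KMMZ}. The paper
\cite{KM} shows that the diagrams above are precisely the connected ones, of
rank at least two, for which $\uS$ is finitary, and proves two theorems about
them. The first, in \cite[Subsection~3.5]{KM}, is a bijection between the
simple transitive $2$-representations of $\uS$ and those of $\utS$. The second,
in \cite[Subsection~4.3]{KM}, says that a non-trivial gradable simple transitive
$2$-representation of $\uS$ lives on the zig-zag category of an explicit tree.

The proof of the first theorem in \cite{KM} applies $\mathcal{H}$-cell reduction
\cite[Theorem~15]{MMMZ} twice. That result rests on the theory of coalgebra
$1$-morphisms and their comodules in an abelianization of the $2$-category.
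The later treatments \cite{MMMTZ1,MMMTZ2,MMV} are more general and also use
(co)algebra $1$-morphisms; see the survey \cite{Mi}. The proof of the second
theorem uses, in addition, \cite[Theorem~2]{KMMZ}, the dihedral results of
\cite{KMMZ,MT}, and a theorem on discrete self-extensions from \cite{CM}.

In this note we prove both theorems without any of these results, see
Theorems~\ref{thm:bij} and~\ref{thm:zig}. We use only standard facts on Soergel
bimodules, Lusztig's description of the small cell, the Perron--Frobenius
theorem, and the list of positive definite graphs. With $B=B_s\oplus B_t$, the
bijection sends $\bM$ to the additive closure of the objects $BX$, where
$X\in\bM$. Its inverse is given by an explicit formula, and a single adjunction
shows that the two constructions undo each other. For the second theorem we
show that each $B_r$, where $r\in S$, sends a simple module to its projective
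cover or to zero. The tree can then be read off from the rank two relations.
No grading on the $2$-representation is needed. For finite $W$, it is known
from \cite{MMMTZ2} that gradability is no restriction.

Several ideas come from earlier work. Proposition~\ref{prop:red} is a variant
of $\mathcal{H}$-cell reduction; what we contribute is its proof, which imitates
the classical comparison of simple modules over $A$ and $eAe$, see
\cite[Section~6.2]{Gr}. The formula for the inverse is the coend model of a
relative tensor product, see \cite{PS} and \cite[Definition~3.20]{KKMP}. The
closely related Tambara modules were applied to module categories in \cite{St}.
Lemma~\ref{lem:proj} is a special case of \cite[Theorem~2]{KMMZ}, and our short
proof takes the use of Perron--Frobenius theory from there.
Lemma~\ref{lem:col} adapts an argument of \cite[Subsection~4.2]{KM}, with the
action of a simple root replacing the grading. Detecting Dynkin diagrams by
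their spectral radius is also done in \cite{KMMZ,MT}.

Section~\ref{s2} contains the one combinatorial observation that we need.
The bijection is constructed in Section~\ref{s3}, and the underlying categories
are determined in Section~\ref{s4}.

\section{Combinatorics of the small cell}\label{s2}

\subsection{Setup}

Throughout, $\Gamma$ is a finite tree, its edge $\{s,t\}$ has label $n$ with
$3\leq n<\infty$, and all other edges have label $3$. Put
$\widetilde W=\langle s,t\rangle$. Let $\mathcal{J}$ be the set of elements
$w\neq e$ of $W$ with exactly one reduced expression. For $r\in S$, let
$\mathcal{L}_r\subset\mathcal{J}$ consist of the elements whose reduced
expression ends in $r$. The following holds for every irreducible Coxeter system.

\begin{proposition}[{\cite[Proposition~3.8]{Lu}}]
The set $\mathcal{J}$ is a two-sided Kazhdan--Lusztig cell, and each
$\mathcal{L}_r$ is a left cell.
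\end{proposition}

\subsection{Walks in the diagram}

As in \cite{Lu,KM}, we read reduced expressions as walks.

\begin{lemma}\label{lem:walk}
The set $\mathcal{J}$ is finite. If the reduced expression of $w\in\mathcal{J}$
begins and ends with letters from $\{s,t\}$, then $w\in\widetilde W$.
\end{lemma}

\begin{proof}
The reduced expression admits no braid move. So it is a walk in $\Gamma$ which
never retraces its last step, except along $\{s,t\}$, and which has fewer than
$n$ consecutive letters from $\{s,t\}$. Since $\Gamma$ is a tree, a step
increasing the distance to $\{s,t\}$ can only be followed by another such step.
Thus the walk has three phases, each possibly empty: it approaches $\{s,t\}$,
runs along this edge, and moves away. Both claims follow.
\end{proof}

\section{Small quotients and their $2$-representations}\label{s3}

\subsection{Soergel bimodules and small quotients}\label{s3.1}

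As in \cite{KM}, fix a reflection faithful $W$-module $\mathfrak{h}$ to which
the results of \cite{So,EW} apply. Let $R$ be the associated polynomial algebra
and $\cS$ the monoidal category of Soergel $R$-bimodules. We allow morphisms of
all degrees, so morphism spaces are graded and we may ignore grading shifts.
Monoidal categories are strictified and regarded as $2$-categories with one
object. We recall the following from \cite{So,EW}.

\begin{enumerate}[(S1)]
\item $\cS$ is generated under products, sums and summands by the self-adjoint
bimodules $B_r=R\otimes_{R^r}R$, where $r\in S$. Its indecomposable objects
$B_w$, where $w\in W$, categorify the Kazhdan--Lusztig basis, and $B_e=\one$.
The bimodule $B_w$ is a summand of the product along any reduced expression of
$w$. If $B_w$ is a summand of some $B_rF$, then $rw<w$, and similarly on the right.
\item Up to shifts, the split Grothendieck ring is $\mathbb{Z}[W]$, with
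$[B_r]=1+r$. If $w_0$ is the longest element of a finite parabolic subgroup of
rank two, then $[B_{w_0}]$ is the sum of the elements of this subgroup.
\item The space $\Hom(B_x,B_y)$ is non-negatively graded. Its degree zero part
is $\mathbb{C}\,\id$ if $x=y$, and is zero otherwise.
\end{enumerate}

Let $\cX$ be a graded monoidal category with an object $B_s$ whose degree zero
endomorphisms form $\mathbb{C}$. Call a graded tensor ideal of $\cX$
\emph{admissible} if it does not contain $\id_{B_s}$. Sums of admissible ideals
are admissible, so there is a largest one. The corresponding quotient
$\underline{\cX}$ is the \emph{small quotient} of $\cX$. It has no non-zero
admissible ideals, and it does not change if we first divide $\cX$ by an
admissible ideal.

Since $\mathcal{J}$ is a two-sided cell, $\uS$ is the small quotient of
\cite{KMMZ,KM}. Every $w\neq e$ lies above $\mathcal{J}$ in the two-sided order,
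so the identities of the $B_w$ with $w\notin\mathcal{J}\cup\{e\}$ generate an
admissible ideal. Hence $B_w\neq0$ in $\uS$ exactly for
$w\in\mathcal{J}\cup\{e\}$.

Let $\widetilde{\mathfrak{h}}\subset\mathfrak{h}$ be the span of the
$(-1)$-eigenspaces of $s$ and $t$, let $\widetilde R$ be its polynomial algebra,
and let $\tS$ be the category of Soergel bimodules for
$(\widetilde W,\widetilde{\mathfrak{h}})$.

\subsection{Comparison with rank two}

Put $B=B_s\oplus B_t$, and let $\cD\subset\uS$ be the full monoidal subcategory
of direct sums of the $B_w$ with $w\in\widetilde W$. Writing $\add$ for closure
under finite sums and summands, (S1) and Lemma~\ref{lem:walk} give
\begin{equation}\label{eq:D}
\cD=\add\{\one,\ BHB : H\in\uS\}.
\end{equation}
Let $\cK$ be the largest admissible ideal of $\cD$.

\begin{lemma}\label{lem:comp}
There is a monoidal equivalence $\cD/\cK\simeq\utS$ preserving $B_s$ and $B_t$.
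Moreover, $B\varphi B=0$ for all $\varphi\in\cK$, and $\uS$ is finitary.
\end{lemma}

\begin{proof}
The finite group $\widetilde W$ acts trivially on
$\mathfrak{h}/\widetilde{\mathfrak{h}}$. By Maschke's theorem,
$R=\widetilde R\otimes R'$ for a polynomial algebra $R'$ with trivial
$\widetilde W$-action. Thus $B_s$ and $B_t$ arise from their counterparts in
$\tS$ by applying ${}_-\otimes R'$. Let $\cE\subset\cS$ be the full subcategory
they generate under products, sums and summands. Specializing the variables of
$R'$ to zero is a monoidal functor $\cE\to\tS$. It is dense and full, since it
undoes ${}_-\otimes R'$ and each object of $\cE$ is a summand of some
$X\otimes R'$. So $\tS$ and $\cD$ are both quotients of $\cE$ by admissible
ideals, and therefore $\cD/\cK\simeq\underline{\cE}\simeq\utS$.

Morphism spaces in $\tS$ are finitely generated over
$\widetilde R^{\widetilde W}$, whose positive part generates an admissible ideal.
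Hence morphism spaces in $\cD/\cK$ are finite dimensional.

Now let $\psi\neq0$ be a homogeneous morphism in $\uS$. The ideal it generates
contains $\id_{B_s}$. Multiplying by $B$ on both sides, we see that
$\id_{BB_sB}$, and with it $\id_{B_s}$, lies in the ideal of $\cD$ generated by
the morphisms $BF\psi GB$, where $F$ and $G$ are indecomposable. Consequently,
the graded linear map
\[
\psi\longmapsto\big(BF\psi GB+\cK\big)_{F,G}
\]
is injective on each morphism space of $\uS$. As $\mathcal{J}$ is finite, its
target is finite dimensional, so $\uS$ is finitary. For $\varphi\in\cK$, this
map kills $B\varphi B$, because $BFB$ and $BGB$ belong to $\cD$.
\end{proof}

\subsection{Restriction and induction}

Let $\cC$ be a finitary $2$-category with one object in which every $1$-morphism
$F$ has a right adjoint $F^*$, with counit $\varepsilon_F\colon FF^*\to\one$.
A \emph{$2$-representation} of $\cC$ is a linear functorial action on a category
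equivalent to $A$-proj, for a finite dimensional algebra $A$. Following
\cite{MM}, it is \emph{simple transitive} if it is non-zero and has no proper
non-zero $\cC$-stable ideals. Equivalently, it is non-zero and, for every
morphism $f\neq0$, each identity morphism factors through $Hf$ for some
$H\in\cC$. In this case it is \emph{transitive}: it has no proper non-zero
$\cC$-stable full subcategory closed under sums and summands.

For a $2$-representation $\bM$, write $F\bM=\add\{FX:X\in\bM\}$. By a triangle
identity, the counit $FF^*Y\to Y$ is a split epimorphism for all $Y\in F\bM$.
Its naturality then gives:
\begin{equation}\label{eq:faithful}
\text{if $h\neq0$ is a morphism with source in $F\bM$, then $F^*h\neq0$.}
\end{equation}

\begin{proposition}\label{prop:red}
Let $B\in\cC$ be self-adjoint, and let $\cD$ be the $2$-full subcategory
$\add\{\one,BHB:H\in\cC\}$. Then $\bM\mapsto B\bM$ is a bijection from the
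equivalence classes of simple transitive $2$-representations of $\cC$ on which
$B\neq0$ to those of $\cD$ on which $B\neq0$.
\end{proposition}

\begin{proof}
Note that $B\in\cD$, since $B$ is a summand of $BBB$.

\emph{Restriction.} Let $\bM$ be simple transitive with $B\bM\neq0$. The
category $B\bM$ is $\cD$-stable. If $f\neq0$ is a morphism in it, then
$Bf\neq0$ by \eqref{eq:faithful}. So, for every $X\in\bM$, the identity of $X$
factors through some $HBf$, and the identity of $BX$ factors through $BHBf$.
Thus $B\bM$ is simple transitive over $\cD$, and $B\neq0$ on it.

\emph{Induction.} Put $\cP=\add\{HB:H\in\cC\}$, so that $F^*F'\in\cD$ for all
$F,F'\in\cP$. Given a $2$-representation $\bN$ of $\cD$, form a category whose
objects are symbols $F\boxtimes Y$, with $F\in\cP$ and $Y\in\bN$. The space of
morphisms $F\boxtimes Y\to F'\boxtimes Y'$ is the quotient of
\[
\bigoplus_{D\in\cD}\Hom_{\cC}(FD,F')\otimes\Hom_{\bN}(Y,DY')
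\]
by the relations $[\varphi\circ F\delta,\,f]=[\varphi,\,\delta_{Y'}\circ f]$,
for all $2$-morphisms $\delta$ of $\cD$. Here $[\varphi,f]$ denotes the class of
$\varphi\otimes f$. If $[\varphi,f]$ and $[\varphi',f']$ are composable and come
from the summands $D$ and $D'$, set
\[
[\varphi',f']\circ[\varphi,f]=[\varphi'\circ\varphi D',\ Df'\circ f],
\]
which comes from the summand $DD'$. This respects the relations by naturality
and the interchange law. It is associative, with identities $[\id_F,\id_Y]$
from the summand $\one$. The $2$-category $\cC$ acts strictly, through the first
factor:
\[
H(F\boxtimes Y)=HF\boxtimes Y,\qquad H[\varphi,f]=[H\varphi,f],\qquad
\gamma_{F\boxtimes Y}=[\gamma F,\id_Y]
\]
for $1$-morphisms $H$ and $2$-morphisms $\gamma$. Let $\Ind\bN$ be the
idempotent completion of the additive envelope of this category. An equivalence
$\Phi$ of $2$-representations of $\cD$ induces one between the induced
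$2$-representations, by $F\boxtimes Y\mapsto F\boxtimes\Phi Y$.

Every $\varphi\colon FD\to F'$ equals $\varepsilon_FF'\circ F\varphi^\sharp$ for
a unique $\varphi^\sharp\colon D\to F^*F'$, and $\varphi^\sharp$ lies in $\cD$.
Therefore
\begin{equation}\label{eq:hom}
\Hom_{\bN}(Y,F^*F'Y')\longrightarrow\Hom(F\boxtimes Y,F'\boxtimes Y'),\qquad
f\mapsto[\varepsilon_FF',f],
\end{equation}
is an isomorphism, with inverse $[\varphi,f]\mapsto\varphi^\sharp_{Y'}\circ f$.
In particular, morphism spaces are finite dimensional. Since $F\boxtimes Y$ is
additive in $F$ and in $Y$, finitely many objects generate $\Ind\bN$ additively.
So $\Ind\bN$ is a $2$-representation of $\cC$.

\emph{The two constructions are mutually inverse.} Consider the evaluation
\begin{equation}\label{eq:ev}
F\boxtimes Y\mapsto FY,\qquad[\varphi,f]\mapsto\varphi_{Y'}\circ Ff.
\end{equation}
Whenever it makes sense, it respects the relations, the composition and the
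action. Its composite with \eqref{eq:hom} is the adjunction isomorphism
\[
\Hom(Y,F^*F'Y')\cong\Hom(FY,F'Y'),
\]
so it is fully faithful. We use this twice.

If $\bM$ is simple transitive and $\bN=B\bM\neq0$, then \eqref{eq:ev} defines
$\Ind\bN\to\bM$. By transitivity of $\bM$, this is an equivalence of
$2$-representations of $\cC$.

Next, let $\bN$ be any simple transitive $2$-representation of $\cD$ on which
$B\neq0$. The category $B\Ind\bN$ is generated by the $F\boxtimes Y$ with
$F\in\add\{BHB:H\in\cC\}$. Such an $F$ and its adjoint lie in $\cD$, so
\eqref{eq:ev} defines $B\Ind\bN\to\bN$. This functor is non-zero because
$BB\neq0$ on $\bN$. By transitivity of $\bN$, it is an equivalence of
$2$-representations of $\cD$.

It remains to see that $\Ind\bN$ is simple transitive. Each $F\boxtimes Y$ is a
summand of $F(F^*F\boxtimes Y)$. A non-zero stable ideal contains some $h\neq0$
with source of the form $F\boxtimes Y$. By \eqref{eq:faithful}, it contains the
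non-zero morphism $F^*h$ of $B\Ind\bN\simeq\bN$. So it contains all of
$B\Ind\bN$, in particular the identities of all $F^*F\boxtimes Y$. Hence it
contains the identities of all $F\boxtimes Y$.
\end{proof}

\subsection{Simple transitive $2$-representations of small quotients}

Call a simple transitive $2$-representation of $\uS$ or $\utS$ \emph{trivial} if
$B=B_s\oplus B_t$ acts on it as zero.

\begin{theorem}\label{thm:bij}
The equivalence classes of simple transitive $2$-representations of $\uS$ are in
bijection with those of $\utS$. Each side has exactly one trivial class, and on
the other classes the bijection is $\bM\mapsto B\bM$.
\end{theorem}

\begin{proof}
In a trivial $2$-representation, every $B_w$ with $w\neq e$ acts as zero. Then
all ideals are stable, so the category is equivalent to $\mathbb{C}$-mod, and
the local algebra $\End(\one)$ acts by its only character. Conversely, by (S3),
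killing these $B_w$ and the positive part of $\End(\one)$ produces such a
$2$-representation.

By \eqref{eq:D}, Lemma~\ref{lem:comp} and Proposition~\ref{prop:red}, it now
suffices to show that $\cK$ acts as zero on every simple transitive
$2$-representation $\bN$ of $\cD$ on which $B\neq0$. Transitivity gives
$\bN=B\bN$. For $\varphi\in\cK$ and $X\in\bN$ we have
$B(\varphi_{BX})=(B\varphi B)_X=0$. So $\varphi_{BX}=0$ by \eqref{eq:faithful},
and $\varphi$ vanishes on $B\bN=\bN$.
\end{proof}

For $\bN=B\bM$ we have $B_s\bM=B_s\bN$. Thus $\bM$ and $\bN$ have the same
restriction to the diagonal $\mathcal{H}$-cell of $s$, which is how they are
matched in \cite{KM}.

\section{Quiver and relations}\label{s4}

\subsection{Notation}

The \emph{zig-zag category} $\mathcal{A}^{\Xi}$ of a tree $\Xi$, cf.~\cite{HK},
has the vertices of $\Xi$ as objects and two opposite generating arrows for each
edge. The relations kill all paths of length three and all non-closed paths of
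length two, and they identify any two closed paths of length two at the same vertex.

Fix a non-trivial simple transitive $2$-representation $\bM\simeq A$-proj of
$\uS$. Since $\mathcal{J}$ is a two-sided cell, no $B_r$ acts as zero. Let $P_i$
be representatives of the indecomposable projective $A$-modules, with simple
tops $L_i$. The \emph{underlying category} of $\bM$ is the full subcategory with
objects $P_i$. The action extends to $A$-mod by right exact functors. The
adjunctions extend too, so these functors are exact. By (S2), the group $W$ acts
on the split Grothendieck group of $\bM$, with $r\in S$ acting as $[B_r]-1$.

\subsection{The images of simple modules}

\begin{lemma}\label{lem:proj}
The module $B_rX$ is projective for all $r\in S$ and $X\in A\text{-}\mathrm{mod}$.
\end{lemma}

\begin{proof}
Put $T=\bigoplus_{p\in S}B_p$. Every indecomposable $1$-morphism is a summand of
a power of $T$, so the non-negative matrix of $T$ on $\bM$ is irreducible. The
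Perron--Frobenius theorem gives a number $\lambda$ and an additive function $d$
on projectives such that $d(P_i)>0$ and $d(TP)=\lambda d(P)$. For an arbitrary
module $Y$, define $d(Y)$ as the value of $d$ on its projective cover. Applying
$T$ to this cover gives
\begin{equation}\label{eq:ineq}
d(TY)\leq\lambda d(Y).
\end{equation}

The $B_w$ with $w\in\mathcal{L}_r$ are the indecomposable summands of the
$1$-morphisms $T^kB_r$. As $\mathcal{L}_r$ is a finite left cell, $T$ acts on
their span by an irreducible non-negative matrix. So there are $c_w>0$ and
$\lambda'$ with $\sum_wc_w[TB_w]=\lambda'\sum_wc_w[B_w]$. Hence, for every module $X$,
\[
\sum_{w\in\mathcal{L}_r}c_w\,d(TB_wX)=\lambda'\sum_{w\in\mathcal{L}_r}c_w\,d(B_wX).
\]
The case $X=A$ shows that $\lambda'=\lambda$. Thus \eqref{eq:ineq} is an equality
for each $Y=B_wX$. By induction, $d(T^kB_rX)=\lambda^kd(B_rX)$ for all $k\geq0$.

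Let $f\colon P'\to P$ be a minimal projective presentation of $B_rX$. We have
just shown that $d(T^kP)=d(T^kB_rX)$, so $T^kP\to T^kB_rX$ is a projective cover.
This means that the image of $T^kf$ lies in the radical, for every $k$.
Therefore no non-zero identity factors through any $Hf$. As $\bM$ is simple
transitive, $f=0$.
\end{proof}

\begin{lemma}\label{lem:col}
For each $i$ there is a unique $r\in S$, called the \emph{color} of $i$, such
that $B_rL_i\neq0$. For this $r$ we have $B_rL_i\cong P_i$. The module $P_i$ has
socle $L_i$ and contains $L_i$ exactly twice, and $B_r$ kills all its other
composition factors.
\end{lemma}

\begin{proof}
Write $L=L_i$. By transitivity, $P_i$ is a summand of some $B_rP_j$. Then
$\Hom(P_j,B_rL)\cong\Hom(B_rP_j,L)\neq0$, so $B_rL\neq0$.

Take any $r$ with $B_rL\neq0$, and let $\alpha\in R$ be the simple root of $r$.
Being of positive degree, $\alpha$ is nilpotent in $\uS$. It therefore acts as a
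central element of the radical of $A$. The bimodule $B_r$ is a Frobenius algebra
whose counit $\pi\colon B_r\to\one$ is multiplication and whose unit
$\iota\colon\one\to B_r$ sends $1$ to $\alpha\otimes1+1\otimes\alpha$. In
particular, $B_r\iota$ is a split monomorphism and $B_r\pi$ is a split
epimorphism. So both maps in
\[
L\xrightarrow{\ \iota\ }B_rL\xrightarrow{\ \pi\ }L
\]
are non-zero. We have $\pi\iota=2\alpha$ and
$\iota\pi=\alpha\otimes1+1\otimes\alpha$, and $\alpha$ kills $L$. Hence the
sequence above is a complex, and $\iota\pi$ is the action of $\alpha$ on $B_rL$.

Apply $B_r$ to this complex. Since $B_rB_r\cong B_r^{\oplus2}$, a comparison of
lengths shows that $B_r$ kills its middle homology. Thus $B_rL$ contains $L$
exactly twice, and all other composition factors are killed by $B_r$. By
adjunction, these other factors occur neither in the top nor in the socle.
Moreover, $\iota(L)=\alpha B_rL$ lies in the radical, and the socle lies in
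$\ker\alpha=\ker\pi$. So the top and the socle each contain $L$ at most once,
and both are isomorphic to $L$. Lemma~\ref{lem:proj} now gives $B_rL\cong P_i$.

It follows that $B_rP_i\cong P_i^{\oplus2}$, so $r$ fixes $[P_i]$. Suppose that
another $r'\in S$ also fixed $[P_i]$, and let $w_0$ be the longest element of
$\langle r,r'\rangle$. Then $B_{w_0}P_i\neq0$ by (S2). But $w_0$ has two reduced
expressions, so $B_{w_0}=0$ in $\uS$. This proves uniqueness.
\end{proof}

\subsection{The underlying category}

Deleting the edge $\{s,t\}$ splits $\Gamma$ into two trees $\Gamma^{(s)}\ni s$
and $\Gamma^{(t)}\ni t$. These are, up to isomorphism, the rooted trees denoted
$\Lambda^{(s)}$ and $\Lambda^{(t)}$ in \cite[Subsection~4.3]{KM}.

\begin{theorem}\label{thm:zig}
Let $\bM$ be a non-trivial simple transitive $2$-representation of $\uS$, and
let $\bN=B\bM$ be the corresponding $2$-representation of $\utS$.
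\begin{enumerate}[$($i$)$]
\item The underlying category of $\bN$ is isomorphic to $\mathcal{A}^{\Omega}$
for a simply laced Dynkin diagram $\Omega$, which is bipartite with respect to
the colors $s$ and $t$.
\item The underlying category of $\bM$ is isomorphic to $\mathcal{A}^{\Theta}$.
Here $\Theta$ is obtained from $\Omega$ by attaching, at each vertex of color
$r\in\{s,t\}$, a copy of $\Gamma^{(r)}$ at its vertex $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:col}, $\End(P_i)$ has a basis $\id,x_i$, where the image of
$x_i$ is the socle. For $i\neq j$ put $a_{ij}=\dim\Hom(P_j,P_i)$. This number is
zero if $i$ and $j$ have the same color. The image of a non-zero
$g\colon P_j\to P_i$ contains the socle, so $x_i$ factors through $g$. Hence the
composition pairing
\begin{equation}\label{eq:pair}
\Hom(P_j,P_i)\times\Hom(P_i,P_j)\longrightarrow\mathbb{C}x_i
\end{equation}
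has trivial left kernel. Exchanging $i$ and $j$, we get $a_{ij}=a_{ji}$. Let
$\Theta$ be the graph with $a_{ij}$ edges between $i$ and $j$. From
$\Hom(B_rP_j,L_i)\cong\Hom(P_j,B_rL_i)$ we obtain
\begin{equation}\label{eq:act}
B_rP_j\cong
\begin{cases}
P_j^{\oplus2},&\text{if $j$ has color $r$;}\\[1mm]
\displaystyle\bigoplus_{i\text{ of color }r}P_i^{\oplus a_{ij}},&\text{otherwise.}
\end{cases}
\end{equation}

\emph{The graph $\Omega$.} Let $\Omega$ be the full subgraph of $\Theta$ on the
vertices of colors $s$ and $t$. By \eqref{eq:act}, these vertices index the
indecomposable objects of $\bN$, and their colors can be read off from $\bN$.
Both colors occur, and $\Omega$ is connected because $\bN$ is transitive. Let
$\theta$ be the largest eigenvalue of the adjacency matrix of $\Omega$. Split a
positive eigenvector by color as $z_s+z_t$, and view it in the real Grothendieck
group of $\bM$. Then \eqref{eq:act} gives
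\[
sz_s=z_s,\qquad sz_t=\theta z_s-z_t,\qquad
tz_t=z_t,\qquad tz_s=\theta z_t-z_s.
\]
On the plane spanned by $z_s$ and $z_t$, the element $st$ has determinant $1$
and trace $\theta^2-2$, and is not the identity. It has finite order, so
$\theta<2$. Thus the Cartan matrix of $\Omega$ is positive definite, and
$\Omega$ is a simply laced Dynkin diagram.

\emph{The graph $\Theta$.} Let $r\neq r'$ be in $S$, and let $i$ have color $r$.
If $r$ and $r'$ commute, then $B_{r'}B_r=0$ in $\uS$ by (S2). So
$B_{r'}P_i=B_{r'}B_rL_i=0$, and $i$ has no neighbor of color $r'$. If the edge
$\{r,r'\}$ has label $3$, then $B_rB_{r'}B_r\cong B_r$ in $\uS$ by (S2). So
$B_rB_{r'}P_i\cong P_i$, and \eqref{eq:act} yields $\sum_ja_{ij}^2=1$, where $j$
runs over the vertices of color $r'$. That is, exactly one edge leads from $i$
to a vertex of color $r'$.

Consequently, for $r\in\{s,t\}$, the part of $\Theta$ with colors in
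$\Gamma^{(r)}$ is a covering of the tree $\Gamma^{(r)}$. It is therefore a
disjoint union of copies of $\Gamma^{(r)}$, one for each vertex of color $r$.
All remaining edges belong to $\Omega$. So $\Theta$ is the tree described in (ii).

\emph{The relations.} For each edge of $\Theta$, choose a non-zero morphism in
each direction. A non-closed path of length two is zero, since its endpoints
are not adjacent in a tree. By \eqref{eq:pair}, a closed path of length two at
$i$ is a non-zero multiple of $x_i$. An arrow $P_i\to P_j$ is not injective,
since the socles differ, so it kills the image of $x_i$. Hence all paths of
length three vanish.

Finally, choose a root of $\Theta$ and work outwards. At each vertex $i$,
rescale the arrows from $i$ to its children so that all closed paths of length
two at $i$ coincide. This does not affect the vertices treated earlier. We
obtain a functor from $\mathcal{A}^{\Theta}$ to the underlying category of $\bM$.
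The identities, the arrows and one closed path at each vertex span
$\mathcal{A}^{\Theta}$, and they are sent to a basis. So this functor is an
isomorphism, which proves (ii). Restricting it to the vertices of $\Omega$
proves (i).
\end{proof}

\end{document}
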